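\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vN}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Von Neumann algebras with groupoid models]{Von Neumann algebras with twisted groupoid models:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Von Neumann algebras, twisted \'etale groupoids, isotropy groups,
subhomogeneous $C^*$-algebras}

\subjclass[2020]{Primary 46L10; Secondary 46L05, 22A22}


\begin{abstract}
We give a short, elementary proof of the theorem of Buss, Garcia and Pacheco
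that a von Neumann algebra is the reduced twisted $C^*$-algebra of a locally
compact Hausdorff \'etale groupoid if and only if it is subhomogeneous.
By summing orthogonal sequences, we show that the groupoid has finite orbits
and finite isotropy groups. Every nonzero norm quotient of the algebra then
has a finite-dimensional representation, and for a von Neumann algebra this
forces subhomogeneity.

The same proof covers non-Hausdorff \'etale groupoids and all
$C^*$-completions between the reduced and the full one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

We give a new proof of the classification of the von Neumann algebras that
are, as $C^*$-algebras, reduced twisted \'etale groupoid algebras. Beyond the
definitions, it uses only textbook facts about operator algebras.

Twisted \'etale groupoids model a large class of $C^*$-algebras, including
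all separable ones with a Cartan subalgebra
\cite{Renault1980,Kumjian1986,Renault2008}. The first examples without such a
model were found by Buss, Garcia and Pacheco \cite{BGPa}, who ruled out $B(H)$
for infinite-dimensional $H$. They report there that D.~Gao obtained this
result independently. In \cite[Theorem~1.1]{BGPb} they settled the question
for all von Neumann algebras. In the statement, \emph{subhomogeneous} means
that the dimensions of the irreducible representations, normal or not, have a
finite upper bound.

\begin{theorem}[Main theorem; Buss--Garcia--Pacheco]
\label{thm:main}
For a von Neumann algebra $M$, each of the following statements implies the
other two.
\begin{enumerate}
\item $M$ is $*$-isomorphic to $C_r^*(G,\Sigma)$ for some twist $\Sigma$ over
      a locally compact Hausdorff \'etale groupoid $G$.
\item $M$ is subhomogeneous as a $C^*$-algebra.
\item For some $N\geq1$ and some abelian, possibly zero, von Neumann algebras
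      $A_1,\ldots,A_N$,
      \[
          M\cong\prod_{n=1}^N\bigl(A_n\vN M_n(\C)\bigr).
      \]
\end{enumerate}
In that case \textup{(1)} can be achieved with a compact principal groupoid
and the trivial twist.
\end{theorem}

The difficulty lies in passing from (1) to the other conditions. The proof in
\cite{BGPb}, which is the only earlier one we know, treats each type of
von Neumann algebra separately. Infinite algebras are excluded by a
sparse-matrix obstruction in arbitrary representations of $B(H)$.
Type~II$_1$ algebras are excluded by center-valued trace estimates and a
relative Maharam lemma. The degrees of the type~I summands are bounded by
analysing induced representations and comparing covering numbers of unitary
groups with Collins' form of Jordan's theorem \cite{Collins2007}. Both finite
cases also rely on Pfitzner's theorem that von Neumann algebras are
Grothendieck spaces \cite{Pfitzner1994}.

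We need none of these tools. Instead, we prove that the source fibres of the
groupoid are finite, by an argument that ignores the type of $M$. It works
without change in a wider setting.

\begin{theorem}[Finite source fibres]
\label{thm:fibres}
Let $\Sigma$ be a twist over an \'etale groupoid $G$ whose unit space is
locally compact and Hausdorff; $G$ itself may be non-Hausdorff. Let $M$ be the
completion of the convolution algebra of $(G,\Sigma)$ in a $C^*$-norm that
dominates the reduced norm. If $M$ is $*$-isomorphic to a von Neumann algebra,
then every source fibre of $G$ is finite, and $M$ has the form in
Theorem~\ref{thm:main}\textup{(3)}.
\end{theorem}

In particular, neither full algebras nor non-Hausdorff groupoids produce
further von Neumann algebras. In these two settings, \cite{BGPb} excludes the
nonzero quotients of $B(H)$ and the nonfinite von Neumann algebras,
respectively.

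The proof has three steps. In Section~\ref{sec:orbits}, an infinite orbit
yields an orthogonal sequence whose strong sum cannot be approximated by
compactly supported sections. In Section~\ref{sec:isotropy}, an infinite
isotropy group yields an orthogonal sequence whose subsums give uncountably
many uniformly separated points in a separable space. So the source fibres
are finite. In Section~\ref{sec:quotients}, we deduce that every nonzero norm
quotient of $M$ has a finite-dimensional representation, and that this
property implies (3).

The last step is the reason why no uniform estimate on orbits or isotropy
groups is needed. For instance, $\prod_n M_n(\C)$ is excluded simply because
its quotient by $\bigoplus_n M_n(\C)$ has no nonzero finite-dimensional
representation.

Several ingredients come from earlier work. The spreading operator of
Section~\ref{sec:orbits} and its distance estimate are those of
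\cite[Section~4]{BGPa} and \cite[Lemmas~4.5 and~5.2]{BGPb}; see also Manuilov
\cite[Proposition~2.1]{Manuilov2019}. Our change is to build the operator from
bump sections over disjoint open sets, so that no projections in $M$ have to
be found first. Passing to a countable subgroup in order to exploit
separability is the idea of \cite[Lemma~4.1]{BGPb}. We replace the
Grothendieck property used there by the fact that compression to the isotropy
is multiplicative on a large subalgebra, as in Christensen and Neshveyev
\cite[Section~1]{CN}. Proposition~\ref{prop:quotients} is a variant of the
usual analysis of states that extend a point evaluation, and
Proposition~\ref{prop:structure} is presumably folklore. We prove all of these
statements here and use no result of \cite{BGPa,BGPb}.

Section~\ref{sec:classification} assembles the proofs of both theorems.
No countability hypothesis is made anywhere. We do not revisit the other
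results of \cite{BGPb}, namely the embedding obstructions and the unitality
criterion. The latter is proved independently in \cite[Appendix~A]{BGPb} and
carries Theorem~\ref{thm:main} over to Hausdorff groupoids with Haar systems.

\section{Notation and standard facts}
\label{sec:notation}

\subsection{Sections and regular representations}

Throughout, $G$ is an \'etale groupoid with locally compact Hausdorff unit
space $X$, and $L\to G$ is the Fell line bundle of a twist $\Sigma$; see
\cite[Section~4]{Renault2008}. Its fibres are one-dimensional Hilbert spaces,
the product $L_\alpha\times L_\beta\to L_{\alpha\beta}$ satisfies
$|vw|=|v|\,|w|$, and $L|_X=X\times\C$. For $u\in X$ we write $G_u=s^{-1}(u)$
for the source fibre, $r(G_u)$ for the orbit, and $G_u^u=G_u\cap r^{-1}(u)$
for the isotropy group.

An \emph{elementary section carried by $U$} is a compactly supported
continuous section of $L$ over an open bisection $U$, extended by zero. The
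convolution algebra $C_c(G,L)$ is the linear span of the elementary sections,
with operations
\[
   (fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),
   \qquad f^*(\gamma)=f(\gamma^{-1})^*.
\]
For Hausdorff $G$, this span consists of all compactly supported continuous
sections. If $f$ and $g$ are carried by $U$ and $V$, then $f^*$ is carried by
$U^{-1}$, and
\begin{equation}
\label{eq:orthogonal}
   f^*g=0\ \text{ if }r(U)\cap r(V)=\varnothing,
   \qquad
   fg^*=0\ \text{ if }s(U)\cap s(V)=\varnothing.
\end{equation}
Also, $f^*f$ lies in the subalgebra $C_c(X)$, and
\begin{equation}
\label{eq:square}
   (f^*f)(u)=
   \begin{cases}
      |f(\gamma)|^2&\text{if }U\cap G_u=\{\gamma\},\\
      0&\text{if }U\cap G_u=\varnothing.
   \end{cases}
\end{equation}
For $d\in C_c(X)$ we have $(fd)(\gamma)=f(\gamma)d(s(\gamma))$.

The regular representation $\lambda_u$ acts on
$\mathcal H_u=\bigoplus_{\eta\in G_u}L_\eta$ by
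\begin{equation}
\label{eq:regular}
   \lambda_u(f)v=\sum_{\gamma\in G_{r(\eta)}}f(\gamma)v
   \qquad(f\in C_c(G,L),\ \eta\in G_u,\ v\in L_\eta),
\end{equation}
where $f(\gamma)v\in L_{\gamma\eta}$. For the vector $\delta_u=1\in L_u$ this
gives $\lambda_u(f)\delta_u=f|_{G_u}$. The reduced norm is
$\|f\|_r=\sup_u\|\lambda_u(f)\|$.

By a \emph{completion} we mean the completion $A$ of $C_c(G,L)$ in a
$C^*$-norm $\|\cdot\|\geq\|\cdot\|_r$. The reduced algebra $C_r^*(G,\Sigma)$ is
the main example. Each $\lambda_u$ extends to a representation of $A$. The
algebra $C_c(X)$ is the union of the $C^*$-algebras $C_0(V)$, with $V$ open
and relatively compact, so its norm in $A$ is the supremum norm. Hence
$C_0(X)\subseteq A$, and \eqref{eq:square} gives
$\|f\|=\sup_\gamma|f(\gamma)|$ for elementary $f$.

A \emph{bump at $\gamma$} is an elementary section $f$ with
$|f(\gamma)|=\|f\|=1$. Since $L$ is locally trivial, every open neighbourhood
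of $\gamma$ contains a bisection that carries a bump at $\gamma$.

\subsection{Three elementary lemmas}

We include the proofs of the following well-known facts.

\begin{lemma}[Disjoint open sets]
\label{lem:disjoint}
If $O$ is an infinite subset of a locally compact Hausdorff space, there is
an infinite sequence of pairwise disjoint open sets that all meet $O$.
\end{lemma}

\begin{proof}
Let $W$ be open with $W\cap O$ infinite. Two distinct points of $W\cap O$ have
open neighbourhoods $U,V\subseteq W$ with disjoint closures. One of
$W\setminus\overline U$ and $W\setminus\overline V$, say the first, contains
infinitely many points of $O$. Keep $U$ and repeat with
$W\setminus\overline U$.
\end{proof}

\begin{lemma}[Infinite spectrum]
\label{lem:spectrum}
An infinite-dimensional unital $C^*$-algebra $E$ contains a self-adjoint
element with infinite spectrum.
\end{lemma}

\begin{proof}
Let $C(Y)$ be a maximal abelian $C^*$-subalgebra of $E$. If $Y$ were finite,
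the minimal projections $p_i$ of $C(Y)$ would satisfy $p_iEp_i=\C p_i$ by
maximality. Then $\dim p_iEp_j\leq1$ for all $i,j$, and $E$ would be
finite-dimensional. So Lemma~\ref{lem:disjoint} gives positive norm-one
functions $c_1,c_2,\ldots\in C(Y)$ with disjoint supports. Take
$\sum_n2^{-n}c_n$.
\end{proof}

\begin{lemma}[Orthogonal sums]
\label{lem:sums}
Let $(a_n)$ be contractions in a von Neumann algebra $M\subseteq B(H)$, with
$a_k^*a_n=a_ka_n^*=0$ for $k\neq n$. Then $\sum_na_n$ converges strongly to an
element $a\in M$. If $b\in M$ and $a_kb=0$ for all $k\neq n$, then $ab=a_nb$.
\end{lemma}

\begin{proof}
The $a_n$ have orthogonal ranges and orthogonal right support projections
$p_n$. For $\xi\in H$, the vectors $a_n\xi$ are therefore orthogonal, with
$\sum_n\|a_n\xi\|^2\leq\sum_n\|p_n\xi\|^2\leq\|\xi\|^2$. This gives
convergence. For the last assertion, apply the series to $b\xi$.
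\end{proof}

Below, these sums are always formed inside $M$. A representation $\lambda_u$
is applied only to the resulting identities $ab=a_nb$, so its possible failure
to be normal does not matter.

\section{The orbit obstruction}
\label{sec:orbits}

In this section and the next, $M$ is a completion of $C_c(G,L)$ that is
$*$-isomorphic to a von Neumann algebra, and we identify the two.

\begin{proposition}[Finite orbits]
\label{prop:orbits}
Every orbit of $G$ is finite.
\end{proposition}

\begin{proof}
Suppose that $O$ is an infinite orbit. By Lemma~\ref{lem:disjoint}, there are
pairwise disjoint open sets $U_{n,j}\subseteq X$ and points
$x_{n,j}\in U_{n,j}\cap O$, indexed by $n\geq1$ and $0\leq j\leq n$. For
$1\leq j\leq n$, choose an arrow $\gamma_{n,j}$ from $x_{n,0}$ to $x_{n,j}$.
Let $f_{n,j}$ be a bump at $\gamma_{n,j}$ carried by a bisection contained in
$s^{-1}(U_{n,0})\cap r^{-1}(U_{n,j})$. Put
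\[
   a_n=\frac1{\sqrt n}\sum_{j=1}^nf_{n,j}.
\]
By \eqref{eq:orthogonal}, $a_n^*a_n=\frac1n\sum_jf_{n,j}^*f_{n,j}$ has norm at
most one, and $a_k^*a_n=a_ka_n^*=0$ for $k\neq n$. Let $a=\sum_na_n\in M$ be
the sum from Lemma~\ref{lem:sums}.

Fix $n$, write $u=x_{n,0}$, and choose $d\in C_c(U_{n,0})$ with $d(u)=1$. Then
$a_kd=0$ for $k\neq n$, so $ad=a_nd$. As $\lambda_u(d)\delta_u=\delta_u$, we
obtain
\[
   \lambda_u(a)\delta_u=\lambda_u(a_n)\delta_u=a_n|_{G_u}.
\]
This vector has $n$ coordinates of modulus $n^{-1/2}$, at the arrows
$\gamma_{n,1},\ldots,\gamma_{n,n}$. If $f$ is a sum of $m$ elementary
sections, then $\lambda_u(f)\delta_u=f|_{G_u}$ has at most $m$ nonzero
coordinates. Thus
\[
   \|a-f\|^2\geq\|\lambda_u(a)\delta_u-\lambda_u(f)\delta_u\|^2
   \geq\frac{n-m}{n}.
\]
Since $n$ is arbitrary, $\|a-f\|\geq1$ for every $f\in C_c(G,L)$. This is
impossible, because $C_c(G,L)$ is dense in $M$.
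\end{proof}

\section{The isotropy obstruction}
\label{sec:isotropy}

We now compress a regular representation to a countable group of isotropy
arrows. The compression has separable range, but it is multiplicative enough
to distinguish all the subsums of an orthogonal sequence.

\begin{proposition}[Finite isotropy]
\label{prop:isotropy}
Every isotropy group of $G$ is finite.
\end{proposition}

\begin{proof}
Suppose that $G_u^u$ is infinite, and choose a countably infinite subgroup
$\Gamma\subseteq G_u^u$. Let $P$ be the projection of $\mathcal H_u$ onto
$K=\bigoplus_{\eta\in\Gamma}L_\eta$, and put
\[
   R(a)=P\lambda_u(a)|_K\quad(a\in M),
   \qquad
   B=\{b\in M:P\lambda_u(b)=\lambda_u(b)P\}.
\]
Then $R\colon M\to B(K)$ is a linear contraction, $B$ is a unital
$C^*$-subalgebra of $M$, and
\begin{equation}
\label{eq:multiplicative}
   R(ab)=R(a)R(b)\qquad(a\in M,\ b\in B).
\end{equation}
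In particular, $R|_B$ is a $*$-homomorphism.

\smallskip
\noindent\emph{Step 1: $R(M)$ is separable and $R(B)$ is
infinite-dimensional.}
For $\gamma\in\Gamma$ and $v\in L_\gamma$, let $T_v\in B(K)$ be left
multiplication by $v$. Let $f$ be an elementary section carried by $U$. Since
$U$ has at most one arrow with source $u$, formula \eqref{eq:regular} leaves
two cases.
\begin{itemize}
\item If $U\cap\Gamma=\varnothing$, then $R(f)=0$, because
      $\alpha\eta\notin\Gamma$ whenever $\alpha\in G_u\setminus\Gamma$ and
      $\eta\in\Gamma$.
\item If $U\cap\Gamma=\{\gamma\}$, then $\lambda_u(f)$ preserves $K$ and acts
      on it as $T_{f(\gamma)}$. As $\gamma^{-1}\in U^{-1}\cap\Gamma$, the
      operator $\lambda_u(f^*)$ also preserves $K$. Hence $f\in B$.
\end{itemize}
By density, $R(M)$ lies in the closed linear span of the $T_v$, which is
separable because $\Gamma$ is countable. Applying the second case to bumps
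shows that $R(B)\delta_u$ contains $L_\gamma$ for every $\gamma\in\Gamma$. So
the $C^*$-algebra $R(B)$ is infinite-dimensional.

\smallskip
\noindent\emph{Step 2: an uncountable separated family in $R(M)$.}
By Lemma~\ref{lem:spectrum}, there is a self-adjoint $h\in B$ such that $R(h)$
has infinite spectrum. Lemma~\ref{lem:disjoint} gives continuous functions
$\varphi_n\colon\mathbb R\to[0,1]$ with disjoint supports, each vanishing at
$0$ and taking the value $1$ somewhere on this spectrum. The positive
contractions $b_n=\varphi_n(h)\in B$ are pairwise orthogonal, and
$R(b_n)=\varphi_n(R(h))$ has norm one.

For $S\subseteq\N$, let $b_S=\sum_{n\in S}b_n\in M$. If $n\in S\setminus S'$,
then $(b_S-b_{S'})b_n=b_n^2$ by Lemma~\ref{lem:sums}. Hence, by
\eqref{eq:multiplicative},
\[
   \|R(b_S)-R(b_{S'})\|
   \geq\|R(b_S-b_{S'})R(b_n)\|=\|R(b_n)^2\|=1.
\]
So the operators $R(b_S)$ form an uncountable family with mutual distances at
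least one. This contradicts the separability of $R(M)$.
\end{proof}

\section{Finite-dimensional representations of quotients}
\label{sec:quotients}

The two results of this section link finite source fibres to
subhomogeneity. The first concerns arbitrary completions, and the second
arbitrary von Neumann algebras. Ideals are two-sided and norm closed; they
need not be weakly closed.

\begin{proposition}[Quotients of groupoid algebras]
\label{prop:quotients}
Suppose that every source fibre of $G$ is finite, and let $A$ be a completion
of $C_c(G,L)$. For every ideal $J\neq A$, the quotient $A/J$ has a nonzero
finite-dimensional representation.
\end{proposition}

\begin{proof}
If $J$ contained $C_0(X)$, it would contain $f^*f$, and hence $f$, for every
elementary $f$, so that $J=A$. Thus the image of $C_0(X)$ in $A/J$ is nonzero.
Extend one of its characters to a state of $A/J$, and regard the GNS
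representation as a representation $\pi$ of $A$, with cyclic unit vector
$\xi$. There is a point $u\in X$ such that
$\langle\pi(d)\xi,\xi\rangle=d(u)$ for all $d\in C_0(X)$. Since
$\|\pi(d)\xi\|=|d(u)|$, equality in the Cauchy--Schwarz inequality gives
$\pi(d)\xi=d(u)\xi$. Moreover, $\|\pi(g)\xi\|^2=(g^*g)(u)$ for elementary $g$.
By \eqref{eq:square},
\begin{equation}
\label{eq:vanishing}
   \pi(g)\xi=0\quad\text{if $g$ is elementary and $g|_{G_u}=0$}.
\end{equation}

For each $\gamma\in G_u$, fix a bump $e_\gamma$ at $\gamma$, carried by
$U_\gamma$. Let $f$ be an elementary section carried by $U$. If
$U\cap G_u=\varnothing$, then $\pi(f)\xi=0$. Otherwise
$U\cap G_u=\{\gamma\}$, and $f(\gamma)=c\,e_\gamma(\gamma)$ for some $c\in\C$.
Choose $d\in C_c(s(U\cap U_\gamma))$ with $d(u)=1$. Then
$g=(f-ce_\gamma)d$ is an elementary section carried by $U\cap U_\gamma$, and
it vanishes on $G_u$. By \eqref{eq:vanishing},
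\[
   \pi(f)\xi-c\,\pi(e_\gamma)\xi=\pi(g)\xi=0.
\]
The finitely many vectors $\pi(e_\gamma)\xi$ therefore span the dense subspace
$\pi(C_c(G,L))\xi$, and $\dim\pi\leq|G_u|$.
\end{proof}

For the second result we quote the type decomposition and the halving lemmas;
see \cite[Sections~6.3, 6.5 and~6.6]{KR}. Every von Neumann algebra $M$ has
pairwise orthogonal central projections $w,z_1,z_2,\ldots$, possibly zero and
with sum $1$, such that:
\begin{enumerate}
\item[(a)] $z_nM\cong A_n\vN M_n(\C)$, with $A_n$ an abelian von Neumann
           algebra;
\item[(b)] $wM$ is the product of a type~II$_1$ part and a properly infinite
           part, so that for every $k\geq1$ the projection $w$ is a sum of $k$
           equivalent orthogonal projections.
\end{enumerate}

\begin{proposition}[Quotients of von Neumann algebras]
\label{prop:structure}
Let $M$ be a von Neumann algebra such that $M/J$ has a nonzero
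finite-dimensional representation for every ideal $J\neq M$. Then $M$ has the
form in Theorem~\ref{thm:main}\textup{(3)}.
\end{proposition}

\begin{proof}
Let $J$ be the norm closure of $\bigcup_N(z_1+\cdots+z_N)M$. If $J=M$, then
the projection $1-z_1-\cdots-z_N$ has norm less than one for some $N$. It is
then zero, and (a) gives the conclusion. It therefore suffices to show that
every finite-dimensional representation $\pi$ of $M$ that vanishes on $J$ is
zero.

Fix $k>\dim\pi$, and write $w=w_1+\cdots+w_k$ as in (b). For $n\geq k^2$,
use constant diagonal projections in (a) to write
\[
   z_n=p_{n,1}+\cdots+p_{n,k}+q_n,
\]
where each $p_{n,i}$ has matrix rank $\lfloor n/k\rfloor\geq k$ and $q_n$ has
matrix rank less than $k$. Put $p_i=w_i+\sum_{n\geq k^2}p_{n,i}$ and
$q=\sum_{n\geq k^2}q_n$. Equivalence of projections is additive over
orthogonal families, so
\[
   p_1\sim\cdots\sim p_k,\qquad q\precsim p_1,\qquad
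   1=\sum_{n<k^2}z_n+p_1+\cdots+p_k+q.
\]
The $k$ orthogonal projections $\pi(p_i)$ have the same rank and act on a
space of dimension less than $k$, so they vanish. Then $\pi(q)=0$ as well.
The finite sum $\sum_{n<k^2}z_n$ lies in $J$, and hence $\pi(1)=0$.
\end{proof}

\section{Proof of the classification}
\label{sec:classification}

It remains to combine the four propositions and to recall the standard model
for the algebras in (3).

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
For each $x$ in the orbit of $u$, the arrows from $u$ to $x$ are in bijection
with $G_u^u$. So $G_u$ is finite by Propositions~\ref{prop:orbits}
and~\ref{prop:isotropy}. By Proposition~\ref{prop:quotients}, $M$ satisfies
the hypothesis of Proposition~\ref{prop:structure}, which gives the stated
form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{\textup{(1)} $\Longrightarrow$ \textup{(3)}.}
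Apply Theorem~\ref{thm:fibres} to the reduced norm.

\smallskip
\noindent\emph{\textup{(2)} $\Longrightarrow$ \textup{(3)}.}
A nonzero quotient of $M$ has an irreducible representation, which is
finite-dimensional by (2). Apply Proposition~\ref{prop:structure}.

\smallskip
\noindent\emph{\textup{(3)} $\Longrightarrow$ \textup{(2)}.}
An irreducible representation sends the center to scalars. It therefore
factors through a single $A_n\vN M_n(\C)=M_n(A_n)$, and it has the same image
as its restriction to the constant matrices. So its dimension is $n\leq N$.

\smallskip
\noindent\emph{\textup{(3)} $\Longrightarrow$ \textup{(1)}.}
We use the same model as \cite[Section~6]{BGPb}. Write $A_n=C(X_n)$ with $X_n$
compact Hausdorff, and empty if $A_n=0$. Let
\[
   G=\bigsqcup_{n=1}^NX_n\times\{1,\ldots,n\}^2,
   \qquad (x,i,j)(x,j,k)=(x,i,k).
\]
This is a compact Hausdorff principal \'etale groupoid, and we give it the
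trivial twist. Sending $f$ to the matrix-valued function
$x\mapsto[f(x,i,j)]_{i,j}$ is a $*$-isomorphism from $C_c(G)$ onto
$\prod_{n=1}^NC(X_n,M_n(\C))\cong M$. By \eqref{eq:regular}, the regular
representation at a unit $(x,k,k)$ is evaluation of this function at $x$. So
the isomorphism is isometric for the reduced norm, and $C_r^*(G)\cong M$. This
proves (1) together with the final assertion of the theorem.
\end{proof}

\end{document}
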